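\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\topic}[1]{\begin{flushleft}{\em #1}\end{flushleft}}
\newcommand{\Rn}{\mathbb{R}^n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{The Rigidity of the Classical-Quantum Link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghose has proposed that a monochromatic Green-Wolf field is classical when its quantum potential $Q$ vanishes. This paper shows that the sign of $Q$ at large distances is already decisive. In three dimensions, a monochromatic wave without nodal surfaces that has $Q\ge0$ outside some ball is a plane wave or, if sources are allowed, a spherical wave. For source-free waves this rigidity persists in four and five dimensions, and it fails in every dimension from six on. It follows from a sharp lower bound on the size of $Q$, which is derived from an exact identity on a surface of constant phase. Consequently every source-free monochromatic light wave without nodal surfaces, other than a plane wave, superoscillates arbitrarily far out and has a negative Born density in some Lorentz frame.
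\end{abstract}

\begin{center}{\Large {\bf Part I: Electrodynamics}}
\end{center}

\section{The Quantum Potential of a Monochromatic Field}

In the representation of Green and Wolf \cite{green}, a free electromagnetic field is described by one complex solution of the scalar wave equation. For a monochromatic field $\psi(x)e^{-i\omega t}$, Ghose \cite{ghose} writes this equation in Schr\"odinger form and takes $|\psi|^2$ as a Born density. With $\psi=Re^{iS}$, his quantum potential is
\beq
Q=-\frac{\hbar c^2}{\omega}\frac{\Delta R}{R}. \label{Qphys}
\eeq
His criterion for classical behaviour is $Q=0$.

We work in $\Rn$ with $n\ge3$, choose units in which the wave number is $k=1$, and drop the positive constant in (\ref{Qphys}). The Helmholtz equation $\Delta\psi+\psi=0$ then reads, away from the zeros of $\psi$,
\beq
Q=-\frac{\Delta R}{R}=1-|P|^2,\qquad 2P\cdot\nabla R+R\,\Delta S=0,\qquad P=\nabla S. \label{polar}
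\eeq
In \cite{ghose} the condition $Q=0$ is deduced from the Helmholtz equation by inserting a linear phase. For a general phase it is a real restriction, as (\ref{polar}) shows.

Both the equality and the sign of $Q$ have been studied. Friedlander \cite{fried} found the local solutions of $Q=0$ in three dimensions, whose fronts are Dupin cyclides and their degenerations. Philbin \cite{philbin} and Hojman and Asenjo \cite{hojman} discuss $Q=0$ as the condition for geometrical optics to be exact, and it is central to a recent exchange on computing quantum waves from classical action \cite{vattay,ls}. Berry \cite{berry} observed that the region $Q<0$ is the region of {\em superoscillation}, where the local wave number $|P|$ exceeds $k$. Superoscillation occurs near vortices and in evanescent waves \cite{bliokh}, and it fills a definite fraction of space in isotropic random waves \cite{bd}.

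These results leave open whether a wave can avoid superoscillation altogether. The inequality $Q\ge0$ says that $R$ is superharmonic. In the plane, Liouville's theorem makes a positive superharmonic function constant, but in three or more dimensions there are many such functions. We know of no earlier answer in those dimensions.

\topic{The Results}

Write $r=|x|$, $\theta=x/r$, $z=x_n$ and $\nu=(n-1)/2$. A {\em wave} is a solution $\psi\not\equiv0$ of $\Delta\psi+\psi=0$ on a region $r>r_0$. It is {\em entire} if it is a solution on all of $\Rn$, that is, if it has no sources. A {\em plane wave} is $Ce^{ie\cdot x}$ with $e$ a real unit vector. A solution is {\em tempered} if the integral of $|\psi|$ over $r_0+1<|x|<r$ is $O(r^L)$ for some $L$.

A wave has {\em no nodal surface} if, outside some ball, its zero set has zero $(n-1)$-dimensional Hausdorff measure. Vortex lines, the generic zeros of a complex field in $\mathbb R^3$, are therefore allowed. A wave is {\em admissible} if it has no nodal surface and
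\beq
\liminf_{r\to\infty}Q\ge0, \label{adm}
\eeq
the limit being taken over points where $\psi\neq0$. Lemma \ref{nodes} below shows that such a wave has no zeros for $r\ge r_1$, if $r_1$ is large. With $Q_\pm=\max(\pm Q,0)$ we put
\beq
M_\pm(r)=\int_{r_1<|x|<r}R\,Q_\pm\,dx,\qquad M(r)=M_+(r)+M_-(r).
\eeq

\begin{theorem}\label{T1}
Let $n\ge3$. If an entire, tempered, admissible wave is not a plane wave, there is a $c_0>0$ such that $M(r)\ge c_0\,r^{(n+1)/2}$ for all large $r$.
\end{theorem}

\begin{theorem}\label{T2}
Let $3\le n\le5$. An entire admissible wave with $M_-(r)=o(r^{(n+1)/2})$ is a plane wave. In particular, an entire wave with no nodal surface and with $Q\ge0$ outside some ball is a plane wave.
\end{theorem}

\begin{theorem}\label{T3}
Let $n=3$. A wave with no nodal surface and with $Q\ge0$ outside some ball is a plane wave or a spherical wave $Ce^{\pm i|x-x_0|}/|x-x_0|$. Hence $Q\equiv0$.
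\end{theorem}

\begin{theorem}\label{T4}
For every $n\ge6$ there is a bounded entire wave with no zeros and with $Q>0$ everywhere.
\end{theorem}

Theorems \ref{T2} and \ref{T3} assume no growth bound and no radiation condition. Theorem \ref{T1} is a counterpart for $RQ$ of Rellich's theorem \cite{rellich}, by which a wave itself cannot decay faster than $r^{-\nu}$.

The exponent in Theorems \ref{T1} and \ref{T2} is optimal. Let $b(r)$ be the mean of $e^{ix\cdot\theta'}$ over unit vectors $\theta'$. Then $|b|\le1$, and $b$ and its derivatives are $O(r^{-\nu})$. For $0<\epsilon<1$ the wave
\beq
\psi=e^{iz}+\epsilon\,b(r) \label{sharp}
\eeq
has no zeros and has $Q=O(r^{-\nu})$, so that $M(r)=O(r^{(n+1)/2})$. Nodal surfaces must be excluded, because the waveguide mode $\cos(\alpha x_1)e^{i\beta z}$ with $\alpha^2+\beta^2=1$ has $Q=\alpha^2$.

\topic{Zeros}

\begin{lemma}\label{nodes}
An admissible wave has no zeros outside a sufficiently large ball.
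\end{lemma}

{\em Proof.} Choose an exterior region $\Omega$ in which the zero set $Z$ has zero $(n-1)$-measure and $Q\ge-1$ off $Z$. Then $-\Delta R+R\ge0$ on $\Omega\setminus Z$, and $R$ is locally Lipschitz on $\Omega$.

Let $0\le\varphi\in C_c^\infty(\Omega)$. Cover $Z\cap{\rm supp}\,\varphi$ by finitely many balls whose radii satisfy $\sum r_i^{n-1}<\epsilon$. This gives Lipschitz cutoffs $0\le\zeta_\epsilon\le1$ that vanish near $Z\cap{\rm supp}\,\varphi$ and satisfy $\int(|\nabla\zeta_\epsilon|+1-\zeta_\epsilon)\to0$. Testing the inequality with $\varphi\zeta_\epsilon$ and letting $\epsilon\to0$ gives $\int(\nabla R\cdot\nabla\varphi+R\varphi)\ge0$.

So $R$ is a nonnegative weak supersolution on all of $\Omega$. By the strong maximum principle \cite[Ch.~8]{gt}, either $R>0$ or $R\equiv0$ there. The second case is impossible because $\psi$ is analytic and not identically zero. \hfill$\Box$

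\medskip
The exterior of a ball is simply connected for $n\ge3$. The phase $S$ of an admissible wave is therefore smooth and single-valued on $r\ge r_1$.

\section{The Far Field and the Quantum Potential}

\topic{Outgoing and Incoming Amplitudes}

We first recall the far field of a tempered solution, in the form needed later. This material is standard (compare \cite{ah}). Let $\Delta_\theta$ be the Laplacian of the unit sphere. For a smooth function $g$ on the sphere define
\beq
g_0=g,\qquad 2(j+1)g_{j+1}=\big[\Delta_\theta+(j+\nu)(j+1-\nu)\big]g_j,\qquad a_j=r^{-\nu-j}g_j(\theta).
\eeq
The $a_j$ vanish outside the cone over ${\rm supp}\,g$. With $D=2\partial_r+2\nu/r$ they obey the transport equations
\beq
Da_0=0,\qquad Da_{j+1}=-\Delta a_j. \label{transport}
\eeq
Fix an integer $N\ge\max(L,0)$. Since $(\Delta+1)(e^{-ir}B)=e^{-ir}(\Delta B-iDB)$, the function
\beq
v_g=e^{-ir}\sum_{j=0}^N i^ja_j\qquad\mbox{satisfies}\qquad(\Delta+1)v_g=i^Ne^{-ir}\Delta a_N=O(r^{-\nu-N-2}). \label{vg}
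\eeq
Take any $r_1>r_0$, and a smooth radial function $\eta$ equal to $0$ for $r\le r_1+1$ and to $1$ for $r\ge r_1+2$. The {\em outgoing amplitude} of $\psi$ is
\beq
f_+(g)=\frac i2\int\psi\,(\Delta+1)(\eta v_g)\,dx. \label{fplus}
\eeq
The integral converges absolutely and is bounded by $C\|g\|_{C^{2N+2}}$, so $f_+$ is a distribution on the sphere. The {\em incoming amplitude} $f_-$ is the complex conjugate of the outgoing amplitude of $\bar\psi$.

Let $Y$ be a real spherical harmonic of degree $l$. The projection $\psi_Y(r)=\int\psi(r\theta)Y(\theta)\,d\theta$ is $r^{1-n/2}$ times a Bessel function of order $l+n/2-1$. Thus
\[
\psi_Y=r^{-\nu}\big(\alpha_Ye^{ir}+\beta_Ye^{-ir}+O(1/r)\big),
\]
and this expansion may be differentiated. Green's formula on a large ball turns the integral in (\ref{fplus}) into $-2i\alpha_Y$ when $g=Y$. Hence
\beq
f_+(Y)=\alpha_Y,\qquad f_-(Y)=\beta_Y.
\eeq
So $f_\pm$ do not depend on $N$ or $\eta$, and together they determine $\psi$.

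For any distribution $f$ on the sphere, consider the entire tempered solution
\beq
H_f(x)=(2\pi)^{-\nu}e^{i\pi\nu/2}\int e^{ix\cdot\theta'}f(\theta')\,d\theta'.
\eeq
Its projection on $Y$ is found from the Funk-Hecke formula
\[
\int e^{ir\theta\cdot\theta'}Y(\theta)\,d\theta=(2\pi)^{n/2}i^l\,r^{1-n/2}J_{l+n/2-1}(r)\,Y(\theta').
\]
The large-$r$ form of $J$ then shows that $H_f$ has the amplitudes
\beq
f_+=f,\qquad f_-(\theta)=e^{i\pi\nu}f(-\theta). \label{antipode}
\eeq
If $\psi$ is entire and tempered, $\psi_Y$ is regular at the origin and so is determined by $\alpha_Y$. It follows that $\psi=H_{f_+}$.

\topic{An Identity on a Surface of Constant Phase}

The field $\psi e^{-it}$ has constant phase on the space-time surface $t=S(x)$. We cut off a test wave along that surface. For a function $u(x,t)$ write $u^\flat(x)=u(x,S(x))$.

\begin{lemma}\label{identity}
Let $\psi=Re^{iS}$ be a solution without zeros on an open set. Let $u(x,t)$ be smooth, with support bounded in $t$ locally uniformly in $x$, and put
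\beq
w(x)=\int_{S(x)}^\infty u(x,t)e^{-it}\,dt. \label{w}
\eeq
Then
\beq
\psi\,(\Delta+1)w=-RQ\,(u_t+iu)^\flat-2\,{\rm div}(Ru^\flat P)+\psi\int_{S}^\infty(\Delta u-u_{tt})e^{-it}\,dt. \label{key}
\eeq
\end{lemma}

{\em Proof.} Differentiating (\ref{w}) twice gives
\[
\Delta w=\int_S^\infty\Delta u\,e^{-it}\,dt-e^{-iS}P\cdot(\nabla u)^\flat-{\rm div}(e^{-iS}u^\flat P).
\]
Here $(\nabla u)^\flat=\nabla u^\flat-(u_t)^\flat P$, and
\[
{\rm div}(e^{-iS}u^\flat P)=e^{-iS}\big(P\cdot\nabla u^\flat-i|P|^2u^\flat+u^\flat\Delta S\big).
\]
Also $(u_{tt}+u)e^{-it}$ is the $t$-derivative of $(u_t+iu)e^{-it}$, so its integral over $t>S$ is $-e^{-iS}(u_t+iu)^\flat$. Collecting terms,
\begin{multline*}
(\Delta+1)w=\int_S^\infty(\Delta u-u_{tt})e^{-it}\,dt\\
-e^{-iS}\Big[(1-|P|^2)(u_t+iu)^\flat+2P\cdot\nabla u^\flat+u^\flat\Delta S\Big].
\end{multline*}
Now multiply by $Re^{iS}$ and use (\ref{polar}). The first equation gives $1-|P|^2=Q$. The second gives $R(2P\cdot\nabla u^\flat+u^\flat\Delta S)=2\,{\rm div}(Ru^\flat P)$. \hfill$\Box$

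\medskip
When $u$ solves the wave equation, the right side of (\ref{key}) is a divergence plus a multiple of $RQ$. {\em The far field can therefore be read off from the quantum potential}, in every direction in which $u^\flat$ can be confined to a bounded region.

\topic{The Support of the Far Field}

\begin{lemma}\label{support}
Let $\psi$ be a tempered admissible wave with
\beq
\liminf_{r\to\infty}\,r^{-(n+1)/2}M(r)=0. \label{small}
\eeq
If $f_+$ and $f_-$ are both nonzero, there is a unit vector $e$ with ${\rm supp}\,f_\pm=\{\pm e\}$.
\end{lemma}

{\em Proof.} {\em Step 1: the limiting phase.} By (\ref{adm}), for each $\epsilon>0$ one has $|P|\le1+\epsilon$ outside some ball. Joining two points by a segment, with a detour around that ball, gives
\beq
|S(x)-S(x')|\le(1+\epsilon)|x-x'|+C_\epsilon\qquad(|x|,|x'|\ge r_1). \label{lip}
\eeq
The functions $\theta\mapsto S(\rho\theta)/\rho$ are uniformly bounded and uniformly Lipschitz for large $\rho$. So we may let $\rho\to\infty$ along a sequence on which $\rho^{-(n+1)/2}M(\rho)\to0$ and these functions converge uniformly. By (\ref{lip}) the limit $\sigma$ satisfies
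\beq
|\sigma|\le1,\qquad|\sigma(\theta)-\sigma(\theta')|\le|\theta-\theta'|. \label{sigma}
\eeq
We shall prove that $f_+(g)=0$ whenever $g$ is supported in the open set $\{\sigma<1\}$.

{\em Step 2: the test wave.} Choose $0<\delta<1$ with $1-\sigma\ge3\delta$ on ${\rm supp}\,g$, and put $\Phi=r-S$. For large $\rho$ in the sequence and $\theta\in{\rm supp}\,g$,
\beq
\Phi<\delta\rho\quad\mbox{for }r_1\le r\le\delta\rho/3,\qquad\qquad\Phi>2\delta\rho\quad\mbox{for }r\mbox{ near }\rho. \label{Phi}
\eeq
The first bound follows from (\ref{lip}) with $\epsilon=1/2$, and the second from the definition of $\sigma$.

Fix $\chi\in C_c^\infty((\delta,2\delta))$ with $\int\chi=1$. We use the progressing wave expansion of geometrical optics \cite[Ch.~VI]{ch}:
\beq
u(x,t)=i^N\sum_{j=0}^Na_j(x)\,h^{(N-j)}(r-t),\qquad h(s)=\rho^{-1}\chi(s/\rho)\,e^{-is}.
\eeq
One has $(\Delta-\partial_t^2)[a\,h(r-t)]=(\Delta a)h+(Da)h'$. By (\ref{transport}) the sum telescopes to
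\beq
\Delta u-u_{tt}=i^N(\Delta a_N)\,h(r-t). \label{rem}
\eeq
Since $\int h^{(m)}(s)e^{is}\,ds=(-i)^m$, we also have $\int_{-\infty}^\infty ue^{-it}\,dt=v_g$. Each derivative of $h$ is $O(1/\rho)$, and $\int|h|$ does not depend on $\rho$. In particular,
\beq
|u|+|u_t|\le C\rho^{-\nu-1}\qquad\mbox{for }r\ge\delta\rho/3. \label{ubound}
\eeq

{\em Step 3: the estimate.} In the variable $s=r-t$, the integral (\ref{w}) runs over $s<\Phi$, while $h$ is supported in $\delta\rho<s<2\delta\rho$. By (\ref{Phi}), $w=0$ for $r\le\delta\rho/3$ and $w=v_g$ near $r=\rho$. In both of these places $u^\flat$ and $(u_t)^\flat$ vanish.

Let $\tilde w$ equal $w$ for $r\le\rho$ and $v_g$ for $r\ge\rho$. Then $\tilde w-\eta v_g$ is smooth and compactly supported in $r>r_1$, where $\psi$ solves the Helmholtz equation. So $\eta v_g$ may be replaced by $\tilde w$ in (\ref{fplus}).

On $\delta\rho/3<r<\rho$ we apply (\ref{key}), whose divergence term integrates to zero, together with (\ref{rem}) and (\ref{ubound}). On $r>\rho$ we use (\ref{vg}). The result is
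\beq
|f_+(g)|\le C\rho^{-\nu-1}M(\rho)+C\int_{r>\delta\rho/3}R\,r^{-\nu-N-2}\,dx,
\eeq
with $C$ independent of $\rho$. The first term tends to zero because $\nu+1=(n+1)/2$. The second is the tail of a convergent integral. Hence $f_+(g)=0$.

{\em Step 4: the two supports.} We have shown that ${\rm supp}\,f_+\subset\{\sigma=1\}$. The wave $\bar\psi$ has the same $R$ and $Q$ and the phase $-S$, so also ${\rm supp}\,f_-\subset\{\sigma=-1\}$. If $\theta\in{\rm supp}\,f_+$ and $\theta'\in{\rm supp}\,f_-$, then (\ref{sigma}) gives $|\theta-\theta'|\ge2$, that is, $\theta'=-\theta$. Two nonempty supports must therefore be single antipodal points. \hfill$\Box$

\section{Rigidity and the Critical Dimension}

\topic{Source-Free Waves}

{\em Proof of Theorem \ref{T1}.} Suppose that (\ref{small}) holds. We must show that $\psi$ is a plane wave. Since $\psi=H_{f_+}\neq0$, both amplitudes are nonzero by (\ref{antipode}). By Lemma \ref{support}, $f_+$ is supported at one point $e$, so it is a finite sum of derivatives of the delta function there. Hence $\psi=p(x)e^{ie\cdot x}$ with $p$ a polynomial, and $R=|p|$.

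Suppose that $p$ has degree $d\ge1$, with leading homogeneous part $p_d$. The function $|p_d|$ is not harmonic in the punctured unit ball. If it were, it would extend harmonically across the origin, have a zero minimum there, and vanish identically. So some test function $\varphi$ supported in the punctured ball has $\int|p_d|\Delta\varphi\neq0$. As $\rho\to\infty$,
\[
\int\varphi(x/\rho)\,\Delta R\,dx=\rho^{n-2}\int R(\rho x)\,\Delta\varphi(x)\,dx=\rho^{n-2+d}\Big(\int|p_d|\Delta\varphi+o(1)\Big).
\]
The left side is at most $M(\rho)\sup|\varphi|$ in modulus, and $n-2+d\ge(n+1)/2$. This contradicts (\ref{small}). So $p$ is constant. \hfill$\Box$

\medskip
{\em Proof of Theorem \ref{T2}.} Let $m(r)=\int R(r\theta)\,d\theta>0$. Since $\Delta R=RQ_--RQ_+$, the divergence theorem gives
\beq
r^{n-1}m'(r)=C_1+M_-(r)-M_+(r)=C_1+2M_-(r)-M(r) \label{mean}
\eeq
for a constant $C_1$. The hypothesis on $M_-$ bounds $m$ by a power of $r$, so $\psi$ is tempered. If $\psi$ is not a plane wave, Theorem \ref{T1} and (\ref{mean}) give
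\beq
m'(r)\le-\tfrac12c_0\,r^{(3-n)/2}\qquad\mbox{for all large }r.
\eeq
For $n\le5$ the right side is not integrable at infinity. Then $m$ becomes negative, which is impossible. \hfill$\Box$

\topic{Waves with Sources}

Two classical facts about $n=3$ will be used. First, a solution whose expansion in spherical harmonics contains only outgoing Hankel functions satisfies the Sommerfeld radiation condition \cite[Ch.~2]{ck}. Second, such a solution has the Atkinson-Wilcox expansion \cite{wilcox}
\beq
\psi=\frac{e^{ir}}r\sum_{j\ge0}\frac{F_j(\theta)}{r^j},\qquad 2ijF_j=\big[\Delta_\theta+j(j-1)\big]F_{j-1}, \label{aw}
\eeq
which has smooth coefficients and converges uniformly for large $r$. Thus, if $f_-=0$, then $f_+=F_0$ is a smooth function, and it determines $\psi$.

\medskip
{\em Proof of Theorem \ref{T3}.} Take $r_1$ so large that $M_-=0$. Then (\ref{mean}) shows that $m$ is bounded, so $\psi$ is tempered. It also shows that (\ref{small}) holds, for otherwise $m$ would become negative. So Lemma \ref{support} applies.

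Suppose first that both amplitudes are nonzero, with supports $\{\pm e\}$. The difference $\psi-H_{f_+}$ has zero outgoing amplitude. By (\ref{aw}), applied to its conjugate, its incoming amplitude is a smooth function. By (\ref{antipode}) that function is supported at the single point $-e$, so it vanishes. Hence $\psi=H_{f_+}$ is entire, and it is a plane wave by Theorem \ref{T2}.

Otherwise we may assume, after complex conjugation, that $f_-=0$. Then (\ref{aw}) holds with $F_0\not\equiv0$. As $\rho\to\infty$, the superharmonic functions $\rho R(\rho x)$ converge to $|F_0(\theta)|/r$, locally uniformly away from the origin. The limit is superharmonic, so $\Delta_\theta|F_0|\le0$ as a distribution. This distribution has integral zero over the sphere, so it vanishes and $|F_0|$ is constant.

We may therefore normalize $F_0=e^{i\tau}$, with $\tau$ smooth and real on the sphere. The recursion gives $F_1/F_0=\frac12(\Delta_\theta\tau+i|\nabla_\theta\tau|^2)$, and hence
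\beq
R=\frac1r+\frac{\Delta_\theta\tau}{2r^2}+O(r^{-3}).
\eeq
As $1/r$ is harmonic, the functions $\rho^2[R(\rho x)-1/(\rho r)]$ are again superharmonic. They converge to $\Delta_\theta\tau/(2r^2)$, and so
\[
(\Delta_\theta+2)\Delta_\theta\tau\le0.
\]
This function also has integral zero, so it vanishes. Thus $\tau$ contains only harmonics of degrees $0$ and $1$, say $\tau=\tau_0-x_0\cdot\theta$. Then $F_0$ is the far field of $e^{i\tau_0}e^{i|x-x_0|}/|x-x_0|$, and $\psi$ equals this wave. \hfill$\Box$

\topic{Six or More Dimensions}

The counterexample is a separated solution in paraboloidal coordinates, of a classical type \cite{buchholz}. What has to be proved is the sign of its quantum potential.

\medskip
{\em Proof of Theorem \ref{T4}.} Put $a=(n-5)/8>0$, so that $\nu=4a+2$, and let $F(y)={}_1F_1(a;\nu;iy)$. Kummer's equation gives
\beq
yF''+(\nu-iy)F'=iaF. \label{kummer}
\eeq
Euler's integral represents $F$ as the Fourier transform of a probability measure on $[0,1]$, so $|F|\le1$ for real $y$. Define
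\beq
\psi=e^{iz}F(y)\,G(\xi),\qquad G=\bar F,\qquad y=r-z,\qquad\xi=r+z.
\eeq
Away from the origin,
\begin{gather*}
\nabla y\cdot\nabla\xi=0,\qquad|\nabla y|^2=2y/r,\qquad|\nabla\xi|^2=2\xi/r,\\
\Delta y=\Delta\xi=2\nu/r,\qquad\partial_zy=-y/r,\qquad\partial_z\xi=\xi/r.
\end{gather*}
Using (\ref{kummer}) and its conjugate, we find
\[
e^{-iz}(\Delta+1)\psi=\frac2r\Big\{G\,\big[yF''+(\nu-iy)F'\big]+F\,\big[\xi G''+(\nu+i\xi)G'\big]\Big\}=\frac2r(ia-ia)FG=0.
\]
Since $\psi$ is bounded, the origin is a removable singularity and $\psi$ is entire.

It is proved in the Appendix that $F$ has no real zeros and that its phase $\gamma$ satisfies
\beq
0<\gamma'(y)<\tfrac12\qquad(y\ge0). \label{gamma}
\eeq
So $\psi$ has no zeros, and $S=z+\gamma(y)-\gamma(\xi)$. From $z=(\xi-y)/2$ we get
\[
P=\big(\tfrac12-\gamma'(\xi)\big)\nabla\xi-\big(\tfrac12-\gamma'(y)\big)\nabla y.
\]
Since $\xi+y=2r$, it follows that
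\beq
Q=1-|P|^2=\frac2r\Big[\xi\,\gamma'(\xi)\big(1-\gamma'(\xi)\big)+y\,\gamma'(y)\big(1-\gamma'(y)\big)\Big]>0.
\eeq
At the origin, continuity gives $Q=4\gamma'(0)(1-\gamma'(0))>0$. \hfill$\Box$

\begin{center}{\Large {\bf Part II: Massive Electrodynamics}}
\end{center}

\section{Classical and Quantum Speeds}

We now restore units and take $n=3$. A monochromatic Klein-Gordon field with inverse Compton length $\mu$ obeys the Helmholtz equation with $k^2=\omega^2/c^2-\mu^2$, which we take to be positive. Theorems \ref{T1}--\ref{T3} therefore apply to it unchanged. Up to a positive constant, its conserved current is
\beq
J^0=\frac\omega c\,R^2,\qquad\vec J=R^2\,\nabla S. \label{current}
\eeq
The flow lines have speed $v=c^2|\nabla S|/\omega$, whereas a classical particle of the same energy has speed $v_0=c^2k/\omega$. Eqn (\ref{Qphys}) becomes
\beq
Q=\frac{\hbar\omega}{c^2}\,(v_0^2-v^2).
\eeq

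In \cite{ghose}, Newton's law is obtained by requiring $Q=0$ at every point. Theorem \ref{T3} reaches the same conclusion from much less. {\em If a free stationary wave has no nodal surface, and its flow is nowhere faster than the classical particle outside some ball, then all its flow lines are straight and are traversed at exactly the classical speed.} The same statement holds for positive-energy stationary states of the free nonrelativistic Schr\"odinger equation, which also obey the Helmholtz equation.

\begin{center}{\Large {\bf Part III: Implications}}
\end{center}

\topic{(i) The Born Rule in Moving Frames}

The probability interpretation in \cite{ghose} rests on the positivity of $J^0$ in (\ref{current}). An observer with velocity $c\vec\beta$ finds the density
\beq
J'^0=(1-\beta^2)^{-1/2}R^2\Big(\frac\omega c-\vec\beta\cdot\nabla S\Big).
\eeq
This is nonnegative for all observers exactly when $|\nabla S|\le\omega/c$. Frame-dependent negative densities are known in particular examples \cite{foo}. For $\mu=0$ the condition is $Q\ge0$, and Theorem \ref{T3} decides when it holds. {\em Among monochromatic light waves without nodal surfaces, only plane and spherical waves have a Born density that is nonnegative in every Lorentz frame.}

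Any nonzero mass changes this conclusion. If $\psi=e^{ikz}+\phi$, where $\phi$ is an entire solution with $\sup|\phi|<1$, then
\[
|\nabla S|\le\frac{k+\sup|\nabla\phi|}{1-\sup|\phi|}.
\]
For $\mu>0$ one has $k<\omega/c$. So every sufficiently small $\phi$ gives a density that is positive in all frames.

\topic{(ii) How Much a Wave Must Superoscillate}

Let $\psi$ be a bounded entire wave in $\mathbb R^3$ that has no nodal surface and is not a plane wave. If $Q_-$ were $o(1/r)$, then $\psi$ would be admissible with $M_-(r)=o(r^2)$, contrary to Theorem \ref{T2}. Hence
\beq
\limsup_{r\to\infty}\ r\,\big(|\nabla S|-k\big)>0.
\eeq
The wave (\ref{sharp}) shows that the factor $r$ cannot be replaced by one that grows more slowly.

\topic{(iii) Finite Regions}

The rigidity can be seen in a finite region. Return to the units of Part I and let $3\le n\le5$. {\em For every $\epsilon>0$ there is an $\ell$ with the following property. If a solution has no zeros and satisfies $Q\ge-1/\ell$ in the ball $r<\ell$, then $|\psi(x)/\psi(0)-e^{ie\cdot x}|<\epsilon$ on $r\le1/\epsilon$, for some unit vector $e$.}

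If this failed, there would be counterexamples $\psi_\ell$ with $\psi_\ell(0)=1$ and $\ell\to\infty$. Their moduli solve $\Delta R+QR=0$ with $|Q|\le1$. Harnack's inequality \cite[Ch.~8]{gt} bounds them above and away from zero on every fixed ball. By interior estimates for the Helmholtz equation, a subsequence converges in $C^2_{\rm loc}$ to an entire wave with no zeros and with $Q\ge0$. By Theorem \ref{T2} the limit is $e^{ie\cdot x}$, a contradiction.

\section{Concluding Remarks}

The equality $Q=0$ that marks the classical side of Ghose's link can be replaced, in three dimensions, by the inequality $Q\ge0$ imposed only far away. The reason is the identity (\ref{key}). It forces an admissible source-free wave that is not plane to carry an amount of $R|Q|$ of order $r^{(n+1)/2}$. A positive superharmonic amplitude can supply only $o(r^{n-2})$, and the two exponents meet at $n=5$.

Waves with nodal surfaces extending to infinity have not been classified here. Nor does the rigidity extend to pulses. With $c=1$, the familiar solution $[(t-i)^2-r^2]^{-1}$ has local frequency $A_-+A_+$ and radial wave number $A_--A_+$, where $A_\pm=[1+(t\pm r)^2]^{-1}$, so its current is everywhere timelike. The proposals in \cite{ghose} about measurement and the cosmic background are separate matters, and none of them has been used.

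\vskip 0.2in
{\centerline{\bf Appendix: The Phase of Kummer's Function}}
\vskip 0.2in

We prove (\ref{gamma}). The method, writing a hypergeometric function as an average of squares of Bessel functions, is a known device for proving positivity \cite{gasper}. Put $I=|F|^2$ and $K={\rm Im}(\bar FF')$, so that $K=I\gamma'$ wherever $F\neq0$. Multiplying (\ref{kummer}) by $\bar F$ and taking the imaginary part gives
\beq
yK'+\nu K=aI+\tfrac12\,yI'. \label{K}
\eeq
This can be written as $[y^\nu(\frac12I-K)]'=(\frac\nu2-a)\,y^{\nu-1}I$. Since $\nu>2a$, $I\ge0$ and $I(0)=1$, integration from $0$ gives $I>2K$ for $y>0$. At $y=0$ the same holds because $K(0)=a/\nu$. It remains to show that $K>0$, which then also gives $I>0$.

Ramanujan's product formula \cite[\S4.3]{erdelyi} states that
\beq
I={}_1F_1(a;\nu;iy)\,{}_1F_1(a;\nu;-iy)={}_2F_3\Big(a,\nu-a;\ \nu,\frac\nu2,\frac{\nu+1}2;\ -\frac{y^2}4\Big).
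\eeq
By (\ref{K}), the coefficient of $y^{2j}$ in the entire function $K$ is that of $I$ multiplied by $(a+j)/(\nu+2j)$, and the odd coefficients vanish. Now $(a+j)(a)_j=a(a+1)_j$ and $(\nu+2j)(\nu/2)_j=\nu(\nu/2+1)_j$. With $\nu=4a+2$ this gives
\beq
K=\frac a\nu\sum_{j\ge0}\frac{(3a+2)_j}{(4a+2)_j}\cdot\frac{(a+\frac32)_j}{(2a+\frac32)_j}\cdot\frac{(a+1)_j}{(a+\frac32)_j\,(2a+2)_j\,j!}\Big(-\frac{y^2}4\Big)^j. \label{series}
\eeq
The first two factors are the $j$th moments of the beta probability measures $B_1$ and $B_2$ on $[0,1]$ with parameters $(3a+2,a)$ and $(a+\frac32,a)$. The remaining factors are the terms of the series for the square of a Bessel function \cite[\S5.4]{watson}:
\[
\Lambda(y)={}_1F_2\Big(a+1;\ a+\tfrac32,\,2a+2;\ -\frac{y^2}4\Big)=\Big[\Gamma(a+\tfrac32)\,(y/4)^{-a-1/2}J_{a+1/2}(y/2)\Big]^2.
\]
Integrating this series term by term, we obtain from (\ref{series})
\beq
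K(y)=\frac a\nu\int_0^1\!\!\int_0^1\Lambda\big(y\sqrt{st}\,\big)\,dB_1(s)\,dB_2(t).
\eeq
The function $\Lambda$ is nonnegative with isolated zeros, $\Lambda(0)=1$, and $B_1$ and $B_2$ have positive densities on $(0,1)$. Hence $K>0$ for all $y\ge0$, which proves (\ref{gamma}).

\end{document}
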